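\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dM}{\partial M}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\inprod}[1]{\langle #1\rangle}
\newcommand{\Lt}{\mathrm{L}^2}
\newcommand{\Cc}{\mathrm{C}^\infty_{\mathrm{c}}}
\newcommand{\Ccc}{\mathrm{C}^\infty_{\mathrm{cc}}}
\newcommand{\checkH}{\check{\mathrm{H}}}
\newcommand{\hatH}{\hat{\mathrm{H}}}
\newcommand{\Hil}{\mathscr{H}}
\newcommand{\core}{\mathscr{C}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[The trace theorem for noncompact boundary]
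{A short proof of the trace theorem for first-order operators on manifolds with noncompact boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bär and Bandara which determines the boundary values of the maximal domain of a first-order elliptic operator when the boundary may be noncompact.
The bound for the trace is obtained by completing a square.
Its kernel and range are then read off from Green's formula for the pair $(u,Du)$.
These two steps replace the analysis of an extension operator on which earlier proofs rest.
Neither elliptic regularity nor the theory for compact boundary is used.
\end{abstract}

\maketitle
\tableofcontents

\parindent0cm
\setlength{\parskip}{0.6\baselineskip}

\section{Introduction}

Before one can impose boundary conditions on a differential operator, one has to know which boundary values can occur.
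For the first-order elliptic operators of geometry, the answer has its roots in the work of Seeley \cite{Seeley} on Cauchy data and in the index theorem of Atiyah, Patodi and Singer \cite{APS}.
The boundary values of the maximal domain form a hybrid Sobolev space, often called the Czech space.
It has order $\frac12$ on the negative spectral subspace of an adapted boundary operator, and order $-\frac12$ on the nonnegative one.

For compact boundary, this description was developed by Booß-Bavnbek and Furutani \cite{BF}, by Ballmann, Brüning and Carron \cite{BBC}, and by Bär and Ballmann \cite{BB12}.
It was carried over to nonselfadjoint boundary operators in \cite{BBan}.
Noncompact boundaries were studied by Große and Nakad \cite{GN} in bounded geometry and by Braverman and Shi \cite{BS} for Callias-type operators.
Bär and Bandara \cite[Theorem~2.4]{BBnc} then proved a trace theorem which needs neither bounded geometry nor discrete spectrum.
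It is the main theorem of their paper, and it is the result we reprove here.

The proofs in \cite{BB12,BBan,BBnc} have a common plan.
Boundary data are extended into a collar by a semigroup, and the graph norm of the extension is estimated.
The extension operator then yields the bound for the trace, by duality, as well as its surjectivity.
In \cite{BBnc}, the extension is estimated on each spectral half, and again for the remainder term, with the $\mathrm{H}^\infty$-functional calculus.
Density of smooth sections is imported there from the compact theory by a doubling construction.
Recently, Tony \cite[Proposition~A]{Tony} has treated bundles of Hilbert $\mathrm{C}^*$-modules over manifolds with compact boundary.
He describes the Czech space by a single weight function and obtains density from Friedrichs mollifiers, while keeping the extension operator and the duality argument.

In this paper, we estimate the trace directly and let the existence of extensions follow from that estimate.
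If $A$ is the adapted operator, we norm the Czech space by the weight $\sqrt{1+A^2}-A$.
With this choice, the squared graph norm of the model operator equals the squared norm of the trace plus another square (Lemma~\ref{Lem:Square}).
This bounds the traces for the operator $D$ and for its formal adjoint.
Now let $u$ be orthogonal to the minimal domain.
Then $Du$ lies in the maximal domain of the formal adjoint, and Green's formula for $u$ and $Du$ turns the upper bound for the trace of $Du$ into a lower bound for the trace of $u$.
Kernel and range are thereby determined together.

Several ingredients are borrowed, although we include their proofs.
The mollifier argument in Section~\ref{Sec:Density} is that of Friedrichs \cite{Friedrichs}.
Its use in this context, like the use of a single weight, is found in \cite{Tony}.
Formula~\eqref{Eq:Parts} with $S=A$ appears in \cite{BB12} and in \cite[Lemma~5.4]{BBnc}.
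The comparison of $D$ with its model in Lemma~\ref{Lem:Compare}, including the device of multiplying by the normal coordinate, is recalled from the compact theory, cf.\ \cite[Theorem~B]{BBC} and \cite[Section~6]{BB12}.
That $D$ maps the orthogonal complement of the minimal domain isometrically to its counterpart for the adjoint is a variant of von Neumann's decomposition.
It underlies the boundary data spaces of Picard, Trostorff and Waurick \cite[Section~5.2]{PTW}.
Our contribution is to combine this fact with the completed square.

Section~\ref{Sec:Setup} contains the statement, and Sections~\ref{Sec:Density}--\ref{Sec:Max} the proof.
Two consequences of the spectral theorem are derived in Appendix~\ref{App:Czech}.
One step of the proof, like the corresponding step in \cite{BBnc}, uses that a thin collar is a closed subset of the manifold.
The hypotheses do not literally say this, so Appendix~\ref{App:Collar} supplies that step for arbitrary collars.
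A semigroup appears only there, as the case of equality in the completed square.

\section{Setup and statement of the main result}
\label{Sec:Setup}

\subsection{Notation}

We write $a\lesssim b$ if $a\le cb$ with a constant $c$ that does not depend on the sections involved, and $a\simeq b$ if also $b\lesssim a$.
The symbol $\Cc$ stands for smooth sections with compact support, and $\Ccc$ for those whose support, in addition, misses the boundary.

Let $D$ be a differential operator with formal adjoint $D^\dagger$.
Then $D_{\min}$ is the $\Lt$-closure of $D|_{\Ccc}$ and $D_{\max}$ is the Hilbert space adjoint of $D^\dagger|_{\Ccc}$.
Thus $\dom(D_{\max})$ consists of the $\Lt$-sections $u$ for which the distribution $Du$, taken in the interior, lies in $\Lt$.
It is a Hilbert space for the graph norm $\norm{u}_D^2=\norm{u}^2+\norm{Du}^2$.
The operators $D^\dagger_{\min}$ and $D^\dagger_{\max}$ are defined in the same way.
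The principal symbol is given by $\sigma_D(df)=[D,f]$.

\subsection{Minimal setup and density}

The hypotheses are those of \cite{BBnc}, and we keep their labels.

\begin{enumerate}[label=(M\arabic*), leftmargin=30pt]
\item\label{M1} The manifold $M$ and its boundary $\dM$ are smooth, and $\mu$ is a smooth measure on $M$.
\item Along $\dM$, an inward vector field $\vec T$ is given. The covector field $\tau$ annihilates $T\dM$ and satisfies $\tau(\vec T)=1$.
\item The vector bundles $E,F\to M$ carry Hermitian metrics.
\item\label{M4} The differential operator $D$ maps sections of $E$ to sections of $F$ and is elliptic of order one.
\item\label{M5} In both $\dom(D_{\max})$ and $\dom(D^\dagger_{\max})$, the elements with compact support form a dense subspace.
\end{enumerate}

Let $\mu_\tau$ be the measure on $\dM$ induced by $\mu$ and $\vec T$, and put $\sigma_0=\sigma_D(\tau)$.
For $u\in\Cc(M;E)$ and $v\in\Cc(M;F)$, integration by parts gives the classical Green's formula
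\begin{equation}\label{Eq:Green0}
\inprod{Du,v}-\inprod{u,D^\dagger v}=-\inprod{u|_{\dM},\sigma_0^*v|_{\dM}}_{\Lt(\dM)}.
\end{equation}

\begin{proposition}\label{Prop:Density}
If \ref{M1}--\ref{M5} hold, then $\Cc(M;E)$ is dense in $\dom(D_{\max})$ and $\Cc(M;F)$ is dense in $\dom(D^\dagger_{\max})$.
\end{proposition}

\subsection{Geometric setup and the trace theorem}

The second group of hypotheses provides uniform control near the boundary.

\begin{enumerate}[label=(G\arabic*), leftmargin=30pt]
\item\label{G1} First-order differential operators $A$ on $E|_{\dM}$ and $\tilde A=-(\sigma_0^*)^{-1}A\sigma_0^*$ on $F|_{\dM}$ are given, with principal symbols $\sigma_D(\tau)^{-1}\sigma_D(\xi)$ and $\sigma_{D^\dagger}(\tau)^{-1}\sigma_{D^\dagger}(\xi)$.
Both are essentially selfadjoint on $\Cc$.
\item\label{G2} A diffeomorphism identifies an open neighbourhood of $\dM$ with $[0,T_0)\times\dM$, sending $p\in\dM$ to $(0,p)$.
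If $t$ denotes the first coordinate, then $\mu=|dt|\otimes\mu_\tau$ there, and $\tau=dt$ and $\vec T=\partial_t$ along $\dM$.
\item\label{G3} Put $\sigma_t=\sigma_D(dt)$.
There are $T\in(0,T_0)$ and $C\ge1$ such that, for $0\le t<T$,
\[
D=\sigma_t(\partial_t+A+R_t),\qquad D^\dagger=-\sigma_t^*(\partial_t+\tilde A+\tilde R_t),
\]
the pointwise operator norms of $\sigma_t$ and $\sigma_t^{-1}$ are at most $C$, and
\[
\norm{R_tx}\le Ct\norm{Ax}+C\norm{x},\qquad
\norm{\tilde R_ty}\le Ct\norm{\tilde Ay}+C\norm{y}
\]
in $\Lt(\dM)$ for all $x\in\Cc(\dM;E)$ and $y\in\Cc(\dM;F)$.
\end{enumerate}

As usual, the bundles over the collar are identified isometrically with the pullbacks of their restrictions to $\dM$.
For an interval $I\subset[0,T)$, we write $Z_I\subset M$ for the part $I\times\dM$ of the collar.
The selfadjoint closures of $A$ and $\tilde A$ are denoted by the same letters.

\begin{remark}\label{Rem:Sym}
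By \ref{G1} and by passing to formal adjoints, we have
\begin{equation}\label{Eq:Intertwine}
\sigma_0^*\tilde A=-A\sigma_0^*\quad\text{and}\quad\sigma_0A=-\tilde A\sigma_0
\end{equation}
on $\Cc$.
Hence the hypotheses are unchanged if $(D,A,\sigma_t,R_t)$ is exchanged with $(D^\dagger,\tilde A,-\sigma_t^*,\tilde R_t)$.
Whatever we prove for $D$ therefore holds for $D^\dagger$.
\end{remark}

For a selfadjoint operator $S$, the Czech space and its companion are
\[
\checkH(S)=\chi_{(-\infty,0)}(S)\dom(|S|^{\frac12})\oplus\chi_{[0,\infty)}(S)\dom(|S|^{\frac12})^*,
\qquad \hatH(S)=\checkH(-S).
\]
They are dual to each other under a pairing which extends the inner product, see Lemma~\ref{Lem:Weight}.

\begin{theorem}[Bär--Bandara]\label{Thm:Main}
Assume \ref{M1}--\ref{M5} and \ref{G1}--\ref{G3}.
\begin{enumerate}[label=(\roman*), leftmargin=24pt]
\item\label{Main:1} Restriction to $\dM$, defined on $\Cc(M;E)$ and $\Cc(M;F)$, has unique bounded extensions
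\[
\gamma\colon\dom(D_{\max})\to\checkH(A),\qquad
\tilde\gamma\colon\dom(D^\dagger_{\max})\to\checkH(\tilde A).
\]
Both are surjective.
\item\label{Main:2} Their kernels are $\ker\gamma=\dom(D_{\min})$ and $\ker\tilde\gamma=\dom(D^\dagger_{\min})$.
\item\label{Main:3} Both $\checkH(A)$ and $\hatH(A)$ contain $\Cc(\dM;E)$ as a dense subspace.
\item\label{Main:4} The maps $\sigma_0$ and $\sigma_0^*$ extend to isomorphisms $\checkH(A)\to\hatH(\tilde A)$ and $\checkH(\tilde A)\to\hatH(A)$.
If $u\in\dom(D_{\max})$ and $v\in\dom(D^\dagger_{\max})$, then
\begin{equation}\label{Eq:Green}
\inprod{D_{\max}u,v}-\inprod{u,D^\dagger_{\max}v}
=-\inprod{\gamma u,\sigma_0^*\tilde\gamma v}_{\checkH(A)\times\hatH(A)}.
\end{equation}
\end{enumerate}
\end{theorem}

\section{Approximation by smooth sections}
\label{Sec:Density}

Assumption~\ref{M5} makes density a local question.
We settle it with a mollifier which only samples interior points.

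\begin{proof}[Proof of Proposition~\ref{Prop:Density}]
By \ref{M5} and a partition of unity, it suffices to approximate a section $u\in\dom(D_{\max})$ with compact support in a chart over which $E$ and $F$ are trivial.
We regard the chart as a relatively open subset of $\R^n_+=\{p_1\ge0\}$ and fix a compact neighbourhood $K$ of $\spt u$ in it.
Over $K$, the $\Lt$-norms are equivalent to the Euclidean ones, and the zero-order part of $D$ is bounded.
So we may work in $\Lt(\R^n_+)$ with $D=\sum_ja_j\partial_j$, where the matrix functions $a_j$ are smooth and, after a cutoff outside $K$, compactly supported.

Choose $\varphi\in\Cc(\{z_1>0\})$ with $\int\varphi=1$, and put
\[
J_\eps g(p)=\int\varphi(z)\,g(p+\eps z)\,dz,\qquad p\in\R^n_+.
\]
For small $\eps>0$, the section $J_\eps u$ is smooth up to the boundary and supported in $K$.
Translations are continuous in $\Lt$, so $J_\eps u\to u$ and $J_\eps Du\to Du$ as $\eps\to0$.

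For each $p\in\R^n_+$, the function $\varphi((\,\cdot-p)/\eps)$ is a test function on the open half-space.
We may therefore integrate by parts in $J_\eps Du$, and find
\begin{gather*}
(DJ_\eps u-J_\eps Du)(p)=\int k_\eps(p,z)\,u(p+\eps z)\,dz,\\
k_\eps(p,z)=\sum_j\frac{\partial}{\partial z_j}\Big(\varphi(z)\,\frac{a_j(p+\eps z)-a_j(p)}{\eps}\Big).
\end{gather*}
The kernel is bounded uniformly in $\eps$, $p$ and $z$, it vanishes for $z\notin\spt\varphi$, and its integral over $z$ is zero.
Hence $u(p+\eps z)$ can be replaced by $u(p+\eps z)-u(p)$, and Minkowski's inequality gives
\[
\norm{DJ_\eps u-J_\eps Du}\lesssim\sup_{z\in\spt\varphi}\norm{u(\,\cdot+\eps z)-u}\longrightarrow0.
\]
Thus $J_\eps u\to u$ in the graph norm.
The same argument applies to $D^\dagger$.
\end{proof}

\section{The model operator}
\label{Sec:Model}

Consider $L=\partial_t+A$ on the half-cylinder $Y=[0,\infty)\times\dM$.
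We view $f\in\Cc(Y;E)$ as a smooth function of $t$ with values in $\dom(A)$, and write $f'=\partial_tf$.
Unlabelled norms in this section are those of $\Lt(Y)$, and $\norm{f}_L^2=\norm{f}^2+\norm{Lf}^2$.

Let $\Lambda=\sqrt{1+A^2}$, a selfadjoint operator with domain $\dom(A)$.
From now on, all Czech spaces carry the equivalent norms of Lemma~\ref{Lem:Weight}, so that
\[
\norm{x}^2_{\checkH(A)}=\inprod{(\Lambda-A)x,x}_{\Lt(\dM)}\qquad\text{for }x\in\dom(A).
\]
The reason for this choice is the following identity.

\begin{lemma}\label{Lem:Square}
Every $f\in\Cc(Y;E)$ satisfies
\begin{equation}\label{Eq:Square}
\norm{f}_L^2=\norm{f(0)}^2_{\checkH(A)}+\norm{f'+\Lambda f}^2.
\end{equation}
\end{lemma}

\begin{proof}
Let $S$ be $A$ or $\Lambda$.
Since $S$ is symmetric, $\frac{d}{dt}\inprod{Sf(t),f(t)}=2\operatorname{Re}\inprod{Sf(t),f'(t)}$.
Integration over $t$ gives
\begin{equation}\label{Eq:Parts}
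\norm{f'+Sf}^2=\norm{f'}^2+\norm{Sf}^2-\inprod{Sf(0),f(0)}_{\Lt(\dM)}.
\end{equation}
Subtract the formula for $\Lambda$ from the one for $A$, and use $\norm{\Lambda f}^2=\norm{f}^2+\norm{Af}^2$.
\end{proof}

Fix $\rho$ with $0<\rho<\min\{T,\frac1{2C}\}$, and a function $\eta\in\Cc([0,\rho))$ with $\eta(0)=1$.
A section in $\Cc(Z_{[0,\rho)};E)$ extends smoothly by zero to $M$ and to $Y$, so both $D$ and $L$ act on it.

\begin{lemma}\label{Lem:Compare}
For $f\in\Cc(Z_{[0,\rho)};E)$, we have $\norm{f}_D\simeq\norm{f}_L$.
\end{lemma}

\begin{proof}
The section $tf$ vanishes at $t=0$.
Applying \eqref{Eq:Parts} to it with $S=A$, we obtain
\[
\norm{tAf}\le\norm{L(tf)}=\norm{f+tLf}\le\norm{f}+\rho\norm{Lf}.
\]
By \ref{G3} and the choice of $\rho$,
\[
\norm{\sigma_t^{-1}Df-Lf}=\norm{R_tf}\le C\norm{tAf}+C\norm{f}\le\tfrac12\norm{Lf}+2C\norm{f}.
\]
The claim follows from the triangle inequality and the bounds on $\sigma_t^{\pm1}$.
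\end{proof}

\section{The maximal domain}
\label{Sec:Max}

We call the collar \emph{closed} if $Z_{[0,r]}$ is a closed subset of $M$ for all small $r>0$.
In that case we take $\rho$ to be such an $r$.
Distance tubes have this property.
It is tacitly used in \cite[Section~6]{BBnc}, where sections are cut off just as in the next proof.

\begin{proposition}\label{Prop:Trace}
For $u\in\Cc(M;E)$ and $v\in\Cc(M;F)$,
\[
\norm{u|_{\dM}}_{\checkH(A)}\lesssim\norm{u}_D
\quad\text{and}\quad
\norm{v|_{\dM}}_{\checkH(\tilde A)}\lesssim\norm{v}_{D^\dagger}.
\]
\end{proposition}

\begin{proof}
Let the collar be closed; the other case is treated in Appendix~\ref{App:Collar}.
Then $\spt u\cap Z_{[0,\rho]}$ is compact, so $f=\eta(t)u$ lies in $\Cc(Z_{[0,\rho)};E)$.
Lemmas~\ref{Lem:Square} and~\ref{Lem:Compare}, together with $Df=\eta Du+\eta'\sigma_tu$, give
\[
\norm{u|_{\dM}}_{\checkH(A)}\le\norm{f}_L\lesssim\norm{f}_D\lesssim\norm{u}_D.
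\]
The second estimate follows by Remark~\ref{Rem:Sym}.
\end{proof}

What remains is Hilbert space geometry.

\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
By \ref{G1}, the space $\Cc(\dM;E)$ is a core for $A$, so \ref{Main:3} follows from Lemma~\ref{Lem:Weight}.
By \eqref{Eq:Intertwine} and \ref{G3}, Lemma~\ref{Lem:Intertwine} applies with $(S_1,S_2,G)$ equal to $(A,-\tilde A,\sigma_0)$ and to $(\tilde A,-A,\sigma_0^*)$.
This gives the two isomorphisms in \ref{Main:4}.

Propositions~\ref{Prop:Density} and~\ref{Prop:Trace} show that the bounded extensions $\gamma$ and $\tilde\gamma$ exist and are unique.
Both sides of \eqref{Eq:Green} are now continuous in $u$ and $v$, and they agree on $\Cc$ by \eqref{Eq:Green0}.
This proves \ref{Main:4}.

We turn to the kernel and the range of $\gamma$.
Decompose
\[
\dom(D_{\max})=\dom(D_{\min})\oplus N
\]
orthogonally for the graph inner product.
The map $\gamma$ vanishes on $\Ccc(M;E)$, hence on $\dom(D_{\min})$.
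Let $u\in N$ and put $v=D_{\max}u$.
Orthogonality means that
\[
\inprod{D\phi,v}=-\inprod{\phi,u}\qquad\text{for all }\phi\in\Ccc(M;E).
\]
In other words, $v\in\dom(D^\dagger_{\max})$ and $D^\dagger_{\max}v=-u$.
In particular, $\norm{v}_{D^\dagger}=\norm{u}_D$.
For this pair, \eqref{Eq:Green} and the boundedness of $\sigma_0^*\tilde\gamma$ yield
\[
\norm{u}_D^2=-\inprod{\gamma u,\sigma_0^*\tilde\gamma v}_{\checkH(A)\times\hatH(A)}
\lesssim\norm{\gamma u}_{\checkH(A)}\norm{v}_{D^\dagger}
=\norm{\gamma u}_{\checkH(A)}\norm{u}_D.
\]
So $\norm{u}_D\lesssim\norm{\gamma u}_{\checkH(A)}$ on $N$, and $\gamma|_N$ is injective with closed range.
It follows that $\ker\gamma=\dom(D_{\min})$ and that $\gamma$ has closed range.

The range contains every $x\in\Cc(\dM;E)$, because $x=\gamma(\eta(t)x)$.
By \ref{Main:3}, it is all of $\checkH(A)$.
Remark~\ref{Rem:Sym} gives the same conclusions for $\tilde\gamma$, which completes the proof of \ref{Main:1} and \ref{Main:2}.
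\end{proof}

\begin{remark}
Ellipticity was used only to know that $\sigma_t$ is invertible.
The theorem therefore holds for every first-order operator which has this property and satisfies the other hypotheses.
The proof also produces a bounded extension operator, namely $(\gamma|_N)^{-1}$.
It assigns to each $x\in\checkH(A)$ the extension of least graph norm.
\end{remark}

\appendix

\section{Czech spaces as weighted spaces}
\label{App:Czech}

Let $S$ be a selfadjoint operator on a separable Hilbert space $\Hil$, and put
\[
w(\lambda)=\sqrt{1+\lambda^2}-\lambda,\qquad\lambda\in\R.
\]

\begin{lemma}\label{Lem:Weight}
The spaces $\checkH(S)$ and $\hatH(S)$ have equivalent Hilbert norms which are given on $\dom(S)$ by
\[
\norm{x}^2_{\checkH(S)}=\inprod{w(S)x,x},\qquad
\norm{x}^2_{\hatH(S)}=\inprod{w(-S)x,x}.
\]
The inner product of $\Hil$ extends to a pairing under which these norms are dual to each other.
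Every core for $S$ is dense in both spaces.
\end{lemma}

\begin{proof}
By the spectral theorem, we may assume that $\Hil=\Lt(m)$ for a $\sigma$-finite measure $m$, and that $S$ is multiplication by a real function $s$.
By definition, $\checkH(S)$ is then the $\Lt$-space with weight $1+|s|$ on $\{s<0\}$ and $(1+|s|)^{-1}$ on $\{s\ge0\}$.
We have $w(\lambda)w(-\lambda)=1$, and $1+|\lambda|\le w(\lambda)\le2(1+|\lambda|)$ for $\lambda\le0$.
Therefore
\[
\checkH(S)=\Lt(w(s)\,m)\quad\text{and}\quad\hatH(S)=\Lt(w(s)^{-1}m)
\]
with equivalent norms.
These spaces are dual under $\int x\bar y\,dm$.
The space $\dom(S)=\Lt((1+s^2)m)$ embeds continuously in both, and truncation to $\{|s|\le n\}$ shows that it is dense.
Hence so is every core.
\end{proof}

\begin{lemma}\label{Lem:Intertwine}
For $j=1,2$, let $S_j$ be selfadjoint on $\Hil_j$ with core $\core_j$.
Let $G\colon\Hil_1\to\Hil_2$ be bounded with bounded inverse, and suppose that $G\core_1=\core_2$ and $GS_1=S_2G$ on $\core_1$.
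Then $G|_{\core_1}$ extends to an isomorphism $\checkH(S_1)\to\checkH(S_2)$.
\end{lemma}

\begin{proof}
The relation $G(S_1\pm i)^{-1}=(S_2\pm i)^{-1}G$ holds on the dense subspace $(S_1\pm i)\core_1$, and thus on $\Hil_1$.
By the Stone--Weierstrass theorem, $Gg(S_1)=g(S_2)G$ for every continuous function $g$ on $\R$ which vanishes at infinity.
Hence $\norm{g(S_2)Gx}\simeq\norm{g(S_1)x}$ for $x\in\core_1$, with constants independent of $g$.
Let $g\ge0$ increase to $w^{1/2}$.
Monotone convergence gives $\norm{Gx}_{\checkH(S_2)}\simeq\norm{x}_{\checkH(S_1)}$, and the cores are dense by Lemma~\ref{Lem:Weight}.
\end{proof}

\section{Collars which are not closed}
\label{App:Collar}

Read literally, \ref{G2} admits collars which are not closed.
An example is the product collar of a half-space from which one boundary point has been removed.
For $u\in\Cc(M;E)$, the section $\eta u$ then need not have compact support in the collar.
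Only the proof of Proposition~\ref{Prop:Trace} is affected.
We obtain that proposition from the same two lemmas by testing, as in the duality argument of \cite{BB12,BBnc}.

\begin{proof}[Proof of Proposition~\ref{Prop:Trace} for an arbitrary collar]
Let $v\in\Cc(M;F)$.
For $f\in\Cc(Y;E)$, the section $\eta f$ always lies in $\Cc(Z_{[0,\rho)};E)$.
By \eqref{Eq:Green0} and Lemma~\ref{Lem:Compare},
\begin{equation}\label{Eq:Test}
|\inprod{f(0),\sigma_0^*v|_{\dM}}_{\Lt(\dM)}|
\le\norm{\eta f}_D\norm{v}_{D^\dagger}
\lesssim\norm{f}_L\norm{v}_{D^\dagger}.
\end{equation}
The outer terms of \eqref{Eq:Test}, and all terms of \eqref{Eq:Square}, are continuous in $f$ for the norm of the Sobolev space $W=\mathrm{H}^1([0,\infty);\dom(A))$.
Moreover, $\Cc(Y;E)$ is dense in $W$.
Indeed, the separable Hilbert space $\dom(A)$ has an orthonormal basis $(e_j)$ inside the core $\Cc(\dM;E)$, and $W$ is the Hilbert sum of the spaces $\mathrm{H}^1([0,\infty))\,e_j$.
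So the estimate and the identity hold for all $f\in W$.

Let $x\in\Cc(\dM;E)$.
Since $x\in\dom(A^2)$ and $\Lambda\ge1$, the function $f(t)=e^{-t\Lambda}x$ belongs to $W$.
It solves $f'+\Lambda f=0$, so $\norm{f}_L=\norm{x}_{\checkH(A)}$ by \eqref{Eq:Square}.
Thus
\[
|\inprod{x,\sigma_0^*v|_{\dM}}_{\Lt(\dM)}|\lesssim\norm{x}_{\checkH(A)}\norm{v}_{D^\dagger}.
\]
Lemmas~\ref{Lem:Weight} and~\ref{Lem:Intertwine}, with \eqref{Eq:Intertwine}, now give
\[
\norm{v|_{\dM}}_{\checkH(\tilde A)}\simeq\norm{\sigma_0^*v|_{\dM}}_{\hatH(A)}\lesssim\norm{v}_{D^\dagger}.
\]
The estimate for $u$ follows by Remark~\ref{Rem:Sym}.
\end{proof}

\setlength{\parskip}{0pt}
\begin{thebibliography}{99}

\bibitem{APS}
M.~F. Atiyah, V.~K. Patodi and I.~M. Singer,
\emph{Spectral asymmetry and Riemannian geometry. I},
Math. Proc. Cambridge Philos. Soc. \textbf{77} (1975), 43--69.

\bibitem{BBC}
W.~Ballmann, J.~Brüning and G.~Carron,
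\emph{Regularity and index theory for Dirac-Schrödinger systems with Lipschitz coefficients},
J. Math. Pures Appl. \textbf{89} (2008), 429--476; arXiv:math/0703185.

\bibitem{BB12}
C.~Bär and W.~Ballmann,
\emph{Boundary value problems for elliptic differential operators of first order},
Surveys in Differential Geometry \textbf{17} (2012), 1--78; arXiv:1101.1196.

\bibitem{BBan}
C.~Bär and L.~Bandara,
\emph{Boundary value problems for general first-order elliptic differential operators},
J. Funct. Anal. \textbf{282} (2022), 109445.

\bibitem{BBnc}
C.~Bär and L.~Bandara,
\emph{First-order elliptic boundary value problems on manifolds with noncompact boundary},
arXiv:2401.17784.

\bibitem{BF}
B.~Booß-Bavnbek and K.~Furutani,
\emph{Symplectic functional analysis and spectral invariants},
Contemp. Math. \textbf{242} (1999), 53--83.

\bibitem{BS}
M.~Braverman and P.~Shi,
\emph{The Atiyah--Patodi--Singer index on manifolds with non-compact boundary},
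J. Geom. Anal. \textbf{31} (2021), 3713--3763.

\bibitem{Friedrichs}
K.~O. Friedrichs,
\emph{The identity of weak and strong extensions of differential operators},
Trans. Amer. Math. Soc. \textbf{55} (1944), 132--151.

\bibitem{GN}
N.~Große and R.~Nakad,
\emph{Boundary value problems for noncompact boundaries of Spin$^c$ manifolds and spectral estimates},
Proc. Lond. Math. Soc. \textbf{109} (2014), 946--974.

\bibitem{PTW}
R.~Picard, S.~Trostorff and M.~Waurick,
\emph{On a comprehensive class of linear control problems},
arXiv:1208.3140.

\bibitem{Seeley}
R.~T. Seeley,
\emph{Singular integrals and boundary value problems},
Amer. J. Math. \textbf{88} (1966), 781--809.

\bibitem{Tony}
T.~Tony,
\emph{Boundary value problems for first-order differential operators on bundles of Hilbert $\mathrm{C}^*$-modules},
arXiv:2612.37188.

\end{thebibliography}

\end{document}
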